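\documentclass[aps,pra,10pt,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal measurement of the critical exponent and amplitude ratio of a Bose gas by Kapitza-Dirac scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correlation length of a Bose gas diverges at the condensation transition, with a universal exponent $\nu$ and a universal ratio $R$ of the amplitudes on the two sides. A rule based on numerical evidence has been proposed to obtain both from the fringe visibility after one Kapitza-Dirac pulse. We show that this rule fails close to the critical point, where it returns $\nu=0$ and $R=1$, and we replace it. After two pulses, the recoil of the whole cloud is exactly proportional to the correlation function at a distance set by the delay. Assuming the standard scaling behavior, with corrections of exponent $\omega$, we derive a rule that gives $\nu$ to accuracy $\eps$ from $O(\eps^{-2-3/\omega})$ atoms, and $R$ from $O(\eps^{-3-3/\omega})$ atoms. We prove that no method valid under the same assumptions can improve either number by more than a constant factor, even with adaptive and collective quantum measurements.
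\end{abstract}
\maketitle

\section{Introduction}

Close to a continuous phase transition, very different systems behave alike. Their correlation length $\xi$ grows as a power of the distance from the critical temperature. The exponent $\nu$ of this power law, and the ratio $R$ of its amplitudes above and below the transition, depend only on the universality class~\cite{PV}. An interacting Bose gas belongs to the three-dimensional XY class, for which simulations give $\nu=0.6717(1)$~\cite{CHPV} and $R=0.411(2)$~\cite{Has}.

Ultra-cold atoms give direct access to the correlation function of the order parameter. Donner \emph{et al.} measured it by interfering two outcoupled beams and obtained $\nu=0.67\pm0.13$~\cite{Donner}. The relation between their visibility and the correlation function was analyzed in Ref.~\cite{Yue17}, and the critical regime has also been probed with a Talbot-Lau interferometer~\cite{Xiong13}. Recently, Paquiez \emph{et al.} measured three exponents in a lattice gas, among them $\nu=0.65(8)$~\cite{Paq}. These values of $\nu$ come from fits over a finite range. We know of no measurement of $R$ in an atomic gas.

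Yue, Liu and Xiong proposed to obtain both numbers from a single Kapitza-Dirac (KD) pulse~\cite{Yue15}. Their simulations suggested that the visibility of the side peaks obeys
\begin{equation}
v=\exp\left(-a_\pm|t|^{\nu/2}\right),\qquad R=(a_-/a_+)^2,
\label{old}
\end{equation}
where $t=T/T_c-1$ and $\pm$ is the sign of $t$. This leaves open whether the rule holds as $t\to0$, and whether another measurement would do better.

In the present work we answer both questions. In the model of Ref.~\cite{Yue15}, $1-v$ vanishes as $1/\ln\xi$, so Eq.~(\ref{old}) does not hold asymptotically. A second pulse leads to a rule with a proven error, and this rule is optimal. We measure the cost of an experiment by the total volume of all its samples, which is proportional to the number of atoms used. Let $\mathcal V_\nu(\eps)$ and $\mathcal V_R(\eps)$ be the least cost at which any experiment can find $\nu$ or $R$ to within $\eps$, with probability at least $2/3$, for every gas obeying the scaling assumptions of Sec.~\ref{sec2}. Our main result is that, as $\eps\to0$,
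\begin{equation}
\mathcal V_\nu(\eps)\asymp\eps^{-2-3/\omega},\qquad
\mathcal V_R(\eps)\asymp\eps^{-3-3/\omega},
\label{main}
\end{equation}
and that two-pulse KD scattering attains both costs. Here $\omega$ is the correction-to-scaling exponent, and $\asymp$ means equality up to constant factors.

Several ingredients are known. Pairs of pulses have long been used to measure coherence~\cite{Cahn,Hagley,Navon,Santra}, and the recoil we use is a form of the ratchet current of kicked atoms~\cite{Sad}. Comparing temperatures at a fixed ratio of lengths is the idea of phenomenological renormalization~\cite{Night}. Our lower bound uses Le Cam's two-point method~\cite{LeCam}, and the balance between bias and noise resembles that found for tail indices~\cite{HW} and long-memory time series~\cite{GRS}. What is new, to our knowledge, is the asymptotic law for $v$, the rule with its error bounds on both sides of the transition, and Eq.~(\ref{main}).

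We proceed as follows. Section~\ref{sec2} states the assumptions on the gas, and Sec.~\ref{sec3} treats one and two pulses. The rule is derived in Sec.~\ref{sec4}, and its optimality is proved in Sec.~\ref{sec5}. We close with a discussion in Sec.~\ref{sec6}.

\section{One-body density matrix and scaling in the critical regime}
\label{sec2}

We consider a gas in a periodic cube of side $L$ and volume $V=L^3$. A standing wave of wave number $k$ lies along $z$. We measure lengths in units of $1/2k$ and momenta in units of $2\hbar k$, so the optical potential is proportional to $\cos z$, and $L$ is a multiple of $2\pi$. For each $L$ and each $0<|t|\le t_0\le1$, the gas is in a translation-invariant state with zero mean momentum and density $\asymp1$.

Let $p_i$ be the $z$ momentum of atom $i$, let $N$ be the atom number, and define
\begin{equation}
P=\sum_ip_i,\qquad G(r)=\sum_i\cos(rp_i),\qquad
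A_j(s)=\sum_ie^{ijz_i}e^{isp_i}.
\end{equation}
Then $g(r)=\langle G(r)\rangle/V$ is the real part of the one-body density matrix $\langle\hat\Psi^\dagger(\mathbf x)\hat\Psi(\mathbf x+r\mathbf e_z)\rangle$.

Above $T_c$, $\xi$ is the decay length of $g$. Below $T_c$ the function $g$ tends to the condensate density and has no exponential tail. The length that enters the amplitude ratio is then the Josephson length $\xi=mk_BT/\hbar^2n_s$, where $m$ is the atomic mass and $n_s$ the superfluid density~\cite{FBJ,Has}. We assume the usual power law with Wegner corrections~\cite{Wegner},
\begin{equation}
\xi(t)=\xi_\pm|t|^{-\nu}\left[1+O(|t|^{\omega\nu})\right],\qquad R=\xi_+/\xi_-,
\label{A}
\end{equation}
with $\xi_\pm\asymp1$, $\frac12\le\nu\le1$ and a given $0<\omega\le1$. (The value of $R$ quoted above uses the second-moment length, which differs from the decay length by a factor $1.0002$~\cite{Has}.)

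The remaining assumptions concern only $\xi\le r\le L/4$. For $t>0$ we take
\begin{equation}
g(r)=Z\xi^{-\eta}\,\frac{e^{-r/\xi}}{r}
\left[1+h(r/\xi)+O\!\left(\xi^{-\omega}+\frac{r^3}{V}\right)\right].
\label{B}
\end{equation}
Here $Z\asymp1$, $0\le\eta\le\frac12$, and the function $h$ are unknown but independent of $t$ and $L$, and
\[
|h(x)|+|h'(x)|\le Ce^{-2x}/x^2 .
\]
This describes a simple pole followed by a three-particle threshold~\cite{PV}. For $t<0$ we take
\begin{equation}
g(r)=n_c\left[e^{\xi/4\pi r}+\frac{\xi}{r}\,
O\!\left(\xi^{-\omega}+\frac{\xi^3}{r^3}+\frac{r^3}{V}+\frac{\xi}{L}\right)\right],
\label{C}
\end{equation}
with an unknown $n_c\asymp\xi^{-1-\eta}$ that may depend on $L$. This is the form given by the effective theory of the Goldstone mode~\cite{HL}. The phase has covariance $\xi/4\pi r$, and the first correction, from a term $(\nabla\theta)^2$ in the amplitude of the field, is of order $(\xi/r)^4$.

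We also need bounds on the fluctuations:
\begin{align}
t>0:&\quad \Var G(r)\le CV\xi^{1-2\eta},\label{D1}\\
t<0:&\quad \Var[N-G(r)]\le CV\xi^{-2\eta}r,\qquad \Var N\le CV\xi^{-2\eta}L,\label{D2}\\
\text{all }t:&\quad \Var P\le CV,\qquad
\langle A_j^\dagger A_j+A_jA_j^\dagger\rangle\le CV\quad(j\ne0,\ \text{all }s).\label{D3}
\end{align}
Equation~(\ref{D1}) is the variance of $V/\xi^3$ independent regions, each contributing of order $\xi^3g(\xi)$. Equation~(\ref{D2}) is the analogous estimate for phase fluctuations on the scales $r$ and $L$. Equation~(\ref{D3}) excludes macroscopic flow and crystalline order at the period of the light.

We call a gas \emph{admissible} if it satisfies Eqs.~(\ref{A})--(\ref{D3}). These relations express the standard scaling theory. We do not derive them from a Hamiltonian, and the statements of Secs.~\ref{sec4} and~\ref{sec5} are theorems about admissible gases. The constants in the assumptions are regarded as known, and as large enough to include the examples of Sec.~\ref{sec5}. The symbols $C$ and $O(\cdot)$ denote bounds that depend only on these constants and on $\omega$. As in Ref.~\cite{Yue15}, $T_c$ is taken to be known.

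\section{The gas after one and two pulses}
\label{sec3}

In this section we first find the true critical behavior of the single-pulse visibility. We then show that a second pulse gives $g(r)$ directly. Interactions are neglected from the start of the first pulse to the end of the last.

For one pulse we take the uniform limit, in which the distribution of $p$ is proportional to $I(p)=\int g(z)e^{-ipz}dz$. A pulse of any strength and duration changes $p$ by integers, so the final distribution is
\begin{equation}
n(p)=\sum_jw(p+j\to p)\,I(p+j),\qquad \sum_jw(p+j\to p)=1,
\label{mix}
\end{equation}
where $w$ is the transition probability and the second relation follows from unitarity. The visibility of Ref.~\cite{Yue15} is defined by
\begin{equation}
1-v=\frac{4n(3/2)}{n(1)+n(2)+2n(3/2)} .
\label{vis}
\end{equation}

That work uses, on both sides of $T_c$, the function $g=e^{-\pi r^2/\lambda_T^2}$ for $r\le r_c$ and $g=r_0e^{-r/\xi}/r$ for $r>r_c$, where $\lambda_T$ is the thermal wavelength. Continuity of $g$ and $g'$ fixes $r_c$ and $r_0$, and gives $r_0=\bar r+O(1/\xi)$ with $\bar r=\lambda_T/\sqrt{2\pi e}$. Hence $I(0)=2\bar r\ln\xi+O(1)$. For $p\neq0$,
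\[
I(p)=-\frac2p\int_0^\infty g'(z)\sin(pz)\,dz .
\]
Now $-g'$ is a probability density that converges pointwise to another probability density as $\xi\to\infty$, so it converges in $L^1$. Thus $I(p)$ is bounded and converges uniformly for $|p|\ge1/2$.

By Eq.~(\ref{mix}), $n(3/2)$ tends to a limit $\bar n$, while $n(1)+n(2)=WI(0)+O(1)$ with $W=w(0\to1)+w(0\to2)$. For any pulse with $W\ne0$ we obtain
\begin{equation}
1-v=\frac{2\bar n/(W\bar r)+o(1)}{\ln\xi}.
\label{log}
\end{equation}
Suppose $\bar n\ne0$, which means that the minimum between the peaks is not empty. Then $\ln v(t)/\ln v(t/2)$ and $\ln v(-t)/\ln v(t)$ both tend to $1$ as $t\to0$. Equation~(\ref{old}) therefore returns $\nu\to0$ and $R\to1$, whatever values were put in. The agreement found in Ref.~\cite{Yue15} can hold only over a limited range of $t$.

This conclusion is not special to that model. Whenever $|g(r)|\le Ce^{-r/\xi}/(1+r)$, we have $I(p)\le C\ln\xi$. If $n(3/2)$ stays away from zero, Eq.~(\ref{vis}) then gives $1-v\ge1/(C\ln\xi)$, whereas Eq.~(\ref{old}) requires $1-v\asymp\xi^{-1/2}$.

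We now apply two short (Raman-Nath) pulses of fixed areas $\theta_1$ and $\theta_2$. The delay $\tau$ defines the distance $r=2\hbar k\tau/m$, which we choose to be an odd multiple of $\pi$ in our units. The second standing wave is shifted by the phase $-r/2$, a quarter of a period. Each atom evolves with
\begin{equation}
U=e^{-i\theta_2\cos(z-r/2)}\,e^{-irp^2/2}\,e^{-i\theta_1\cos z}.
\end{equation}
We use the three identities
\begin{gather*}
e^{i\theta\cos z}pe^{-i\theta\cos z}=p+\theta\sin z,\qquad
e^{irp^2/2}e^{iz}e^{-irp^2/2}=e^{ir/2}e^{iz}e^{irp},\\
e^{irp}e^{-i\theta_1\cos z}=e^{i\theta_1\cos z}e^{irp},
\end{gather*}
the last of which holds because $\cos(z+r)=-\cos z$. Writing $\operatorname{Im}X=(X-X^\dagger)/2i$, they give
\begin{equation}
U^\dagger pU=p+\theta_1\sin z+\theta_2\operatorname{Im}\left[e^{iz+2i\theta_1\cos z}e^{irp}\right].
\end{equation}
Expanding in Bessel functions and summing over the atoms, we find the final total momentum
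\begin{equation}
P_f=\theta_2J_1(2\theta_1)\,G(r)+P+\theta_1\operatorname{Im}A_1(0)
+\theta_2\operatorname{Im}\sum_{j\ne0}i^{j-1}J_{j-1}(2\theta_1)A_j(r).
\label{Pf}
\end{equation}
A convenient choice is $\theta_1=0.92$, where $J_1(2\theta_1)=0.58$ is largest.

By translation invariance, and since $\langle P\rangle=0$, only the first term has a nonzero mean. The standard deviation $\mathrm{SD}$ obeys the triangle inequality, and $\sum_j|J_j|<\infty$. Equation~(\ref{D3}) therefore shows that the measured quantity $\hat g(r)=P_f/[V\theta_2J_1(2\theta_1)]$ satisfies
\begin{equation}
\langle\hat g(r)\rangle=g(r),\qquad
\mathrm{SD}\left[\hat g(r)-G(r)/V\right]\le CV^{-1/2}.
\label{read}
\end{equation}
The pulses thus add only noise of the size of shot noise. In particular, Eqs.~(\ref{D1}) and~(\ref{D2}) remain true with $V\hat g$ in place of $G$. Total momentum is conserved in collisions, so $P_f$ can be read from the center of mass after an interacting expansion. No peak has to be resolved.

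\section{Critical exponent and amplitude ratio from the recoil}
\label{sec4}

In this section we construct the rule and prove the upper bounds in Eq.~(\ref{main}). We obtain errors $O(\eps)$, which suffices after rescaling $\eps$. Distances are always rounded to an odd multiple of $\pi$, and box sides to a multiple of $2\pi$.

The basic step above $T_c$ improves a trial length $\ell$. For a chosen number $x$, make two runs at $r=x\ell$ and $r'=(x+1)\ell$, and compute
\begin{equation}
\ell_{\rm new}=\frac{r'-r}{\ln\left[r\hat g(r)/r'\hat g(r')\right]}.
\label{step}
\end{equation}
Put $y=\ell/\xi$ and $u=r'/\xi$, and suppose that $y\ge1/4$ and $x$ is large. By Eqs.~(\ref{B}), (\ref{D1}) and~(\ref{read}), each $\hat g$ has relative standard deviation at most $Cue^u(\xi^3/V)^{1/2}$. By Chebyshev's inequality, both relative errors are below $\delta$ except with probability
\begin{equation}
Cu^2e^{2u}\,\frac{\xi^3}{V\delta^2}.
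\label{fail}
\end{equation}
Outside this event, and provided the error term below is small, Eq.~(\ref{B}) gives
\begin{equation}
\frac{\ell_{\rm new}}{\xi}=F_x(y)+O\!\left(\xi^{-\omega}+\frac{r^3}{V}+\delta\right),\qquad
\frac1{F_x(y)}=1+\frac1y\ln\frac{1+h(xy)}{1+h(xy+y)}.
\label{map}
\end{equation}
The rounding error $O(1/\xi)$ is included, because $\omega\le1$.

The bound on $h$ implies
\[
F_x(y)-1=O\big(e^{-2xy}/x^2\big),\qquad F_x'(y)=O\big(e^{-2xy}/x\big).
\]
We fix $x_0$ so large that $|F_{x_0}-1|\le1/10$ and $|F_{x_0}'|\le1/4$ for all $y\ge1/4$. Then $F_{x_0}$ has a unique fixed point $y_*\in[0.9,1.1]$. Its value is unknown, but it does not depend on $t$.

We first locate the working temperature, using $x=x_0$ and $V=\eps^{-1-3/\omega}$. Start at a small fixed $t>0$, with $\ell$ equal to the largest value of $\xi$ that Eq.~(\ref{A}) allows. One step, with a small fixed $\delta$, gives $0.8\le\ell/\xi\le1.2$. Now halve $t$. This multiplies $\xi$ by a factor between $1.2$ and $2.2$, so $y\ge1/4$, and one more step restores $0.8\le\ell/\xi\le1.2$. Continue until $\ell\ge\eps^{-1/\omega}$. At this working temperature
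\begin{equation}
\xi\asymp\eps^{-1/\omega}.
\label{work}
\end{equation}
Since $\xi$ grows geometrically, the probabilities~(\ref{fail}) add up to $O(\eps)$. At most $C\ln(1/\eps)$ steps are needed, and we abandon the experiment if this number is exceeded. The cost of this stage is negligible compared with $\eps^{-2-3/\omega}$.

To find $\nu$, make $S=\lceil\log_4(1/\eps)\rceil$ further steps at the working temperature, still with $x=x_0$. In the step that is followed by $j$ others, use
\begin{equation}
V_j=K2^{-j}\eps^{-2-3/\omega},\qquad\delta_j=2^j\eps,
\end{equation}
where $K$ is a large constant. By Eq.~(\ref{fail}), this step fails with probability at most $C2^{-j}/K$. Since $2^j\le\eps^{-1/2}$, we have $r^3/V_j=O(\eps)$, and the iterates stay in the range $0.8\le y\le1.2$. Each later step reduces an error by at least a factor $4$, so at the end
\begin{equation}
|\ell/\xi-y_*|\le4^{-S}+C\sum_{j<S}4^{-j}(\eps+2^j\eps)=O(\eps).
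\end{equation}
The cost is $2\sum_jV_j\le4K\eps^{-2-3/\omega}$.

Repeat the procedure at $t/2$. The constant $y_*$ cancels in the ratio of the two results, and Eq.~(\ref{A}) gives
\begin{equation}
\log_2\frac{\ell(t/2)}{\ell(t)}=\nu+O(\eps).
\label{nurule}
\end{equation}
The total failure probability is $O(\eps+1/K)$, which is below $1/3$ for large $K$ and small $\eps$. This proves the upper bound on $\mathcal V_\nu$. The anomalous dimension follows at the same cost. One more run of volume $V_0$ at each temperature, at $r=x_0\ell$, gives by Eq.~(\ref{B})
\begin{equation}
\frac{\ln(\hat g_t/\hat g_{t/2})}{\ln[\ell(t/2)/\ell(t)]}=1+\eta+O(\eps).
\end{equation}

For the amplitude ratio we need $\xi$ itself, without the factor $y_*$. We start again from the working temperature~(\ref{work}) and make six runs, all with $V=K\eps^{-3-3/\omega}$.

The first pair of runs is a step with $x=\frac1{10}\ln(1/\eps)$ and $\delta=\eps^{1/10}$. Since $0.8\le y\le1.2$, we have $F_x(y)-1=O(\eps^{0.16})$ and $u^2e^{2u}=O(\eps^{-1/4})$. Thus the step gives $y=1+O(\eps^{1/10})$ and fails with probability $o(1)$.

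The second pair is a step with $xe^x=\eps^{-1/2}$ and $\delta=\eps$. Now $xy=x+o(1)$, so $F_x(y)-1=O(\eps)$ and $u^2e^{2u}=O(1/\eps)$. Except with probability $C/K$, the result is
\begin{equation}
\ell_+=\xi(t)\,[1+O(\eps)].
\end{equation}

The last pair is made below $T_c$, at $-t$, where $\xi\asymp\ell_+$. We choose $r=\ell_+\eps^{-1/3}$ and $r'=2r$. Each of the four error terms in Eq.~(\ref{C}) is then $O(\eps)$, so
\begin{equation}
\ln\frac{g(r)}{g(r')}=\frac{\xi}{4\pi}\left(\frac1r-\frac1{r'}\right)[1+O(\eps)].
\label{gold}
\end{equation}
We also record the atom numbers $N$ and $N'$ of the two runs, which commute with $P_f$. They are used to form
\[
\hat\Delta=\left[N'/V-\hat g(r')\right]-\left[N/V-\hat g(r)\right].
\]
Its mean is $g(r)-g(r')\asymp\xi^{-\eta}/r$. By Eqs.~(\ref{D2}) and~(\ref{read}), its relative standard deviation is at most $C(r^3/V)^{1/2}\le C\eps/K^{1/2}$. The same equations bound the relative standard deviation of $\hat g(r)$ by $C\xi/L\le C\eps/K^{1/3}$. Hence, except with probability $C/K^{2/3}$,
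\begin{equation}
\ell_-=-\frac{4\pi rr'}{r'-r}\ln\left[1-\frac{\hat\Delta}{\hat g(r)}\right]=\xi(-t)\,[1+O(\eps)].
\end{equation}
Together with Eq.~(\ref{A}), this gives the rule for the amplitude ratio,
\begin{equation}
\ell_+/\ell_-=R+O(\eps),
\label{Rrule}
\end{equation}
and proves the upper bound on $\mathcal V_R$. Equations~(\ref{nurule}) and~(\ref{Rrule}) involve no fit and no knowledge of $h$, $Z$, $\eta$ or $n_c$.

\section{The limit for an arbitrary measurement}
\label{sec5}

In this section we prove the lower bounds in Eq.~(\ref{main}). An experiment may choose $t$ and $L$ for each sample in the light of earlier outcomes. It may also store samples and measure them jointly in any way. We construct pairs of admissible gases that have different $\nu$ or $R$ but are hard to tell apart.

We begin with a reference gas that has $\xi=|t|^{-2/3}$. Its state is a mixture of Fock states, in which the modes $\mathbf q\in(2\pi/L)\mathbb Z^3$ have independent geometric (thermal) occupations with means
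\begin{equation}
n_{\mathbf q}=\int f(q^2+\kappa^2)\,d\sigma(\kappa),\qquad f(a)=\int_1^{L^2}e^{-sa}ds .
\label{nq}
\end{equation}
For $t>0$, $\sigma$ is a unit mass at $\kappa=1/\xi$. For $t<0$ we take $\sigma=\sigma_1$, where, for $\frac12\le c\le1$,
\begin{equation}
d\sigma_c=c\,\delta(\kappa)\,d\kappa+\left(\frac{c^2b}2+\frac{c^3b^2\kappa}6\right)d\kappa,\qquad
0\le\kappa\le\frac1\xi,\quad b=\frac\xi{4\pi}.
\end{equation}
The mass of each of these measures lies between $1/2$ and $2$. For $t<0$ we also add a condensate to the mode $\mathbf q=0$. Its atom number is the sum of $M=\lceil L^2/\xi^2\rceil$ independent, identically distributed geometric variables with total mean $V/\xi$.

To check admissibility, let $k_s(\mathbf x)=(4\pi s)^{-3/2}e^{-x^2/4s}$ and $\rho(s)=\int e^{-s\kappa^2}d\sigma$. We use Poisson summation and the formula $\int_0^\infty e^{-s\kappa^2}k_s(r\mathbf e_z)\,ds=e^{-\kappa r}/4\pi r$. For $r\ge1/2$ they give
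\begin{gather}
\frac1V\sum_{\mathbf q}n_{\mathbf q}\cos q_zr=\frac1{4\pi r}\int e^{-\kappa r}d\sigma+B(r)+O(e^{-r^2/8}),\label{pois}\\
B(r)=\int_1^{L^2}\!\rho(s)\sum_{\mathbf y\in L\mathbb Z^3\setminus\{0\}}k_s(r\mathbf e_z+\mathbf y)\,ds-\int_{L^2}^\infty\!\rho(s)k_s(r\mathbf e_z)\,ds,\nonumber
\end{gather}
where the last term of Eq.~(\ref{pois}) accounts for $s<1$. The same summation at $r=0$ shows that the density is $\asymp1$.

For $t>0$ and $\xi\le r\le L/4$, all images are at distance at least $3L/4$, so $|B|\le Ce^{-3L/4\xi}/L$. Relative to the first term, this is $O(e^{-L/2\xi})=O(r^3/V)$, and the last term is $O(1/\xi)$. Thus Eq.~(\ref{B}) holds with $h=0$ and $\eta=0$.

For $t<0$, the function $B$ is even. Rescaling $s$ by $L^2$ shows that $|B|\le C/L$ and $|B''|\le C/L^3$ for $|r|\le L/4$. Hence $B(r)=B(0)+O(r^2/V)$, and the second integral in $B$ gives $B(0)\ge-0.1/L$. Moreover, for $r\ge\xi/2$,
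\begin{equation}
\frac1\xi+\frac1{4\pi r}\int e^{-\kappa r}d\sigma_c
=\frac1\xi\left[e^{cb/r}+O\!\left(\frac{\xi^4}{r^4}\right)\right],
\label{sigc}
\end{equation}
because the integral reproduces the Taylor series of the exponential through third order, up to terms containing $e^{-r/\xi}$. So the measure $\sigma_c$ satisfies Eq.~(\ref{C}), with Josephson length $c\xi$ and $n_c=1/\xi+B(0)$.

For the fluctuations we use $n_{\mathbf q}\le2e^{-q^2}/q^2$ for $\mathbf q\ne0$, and $n_0\le2L^2$. We also use $\sum_{\mathbf q\ne0}\phi(q)\le CV\int\phi(q)\,d^3q$ for decreasing $\phi\ge0$. Each mode has variance $n_{\mathbf q}(1+n_{\mathbf q})$, which gives $\Var P\le CV$ and
\begin{align*}
t>0:&\quad\Var G\le CV+\textstyle\sum_{\mathbf q}(q^2+\xi^{-2})^{-2}\le CV\xi,\\
t<0:&\quad\Var(N-G)\le CV+C\textstyle\sum_{\mathbf q\ne0}\min(r^4,q^{-4})\le CVr,\\
&\quad\Var N\le CL^4+(V/\xi)^2/M\le CL^4 .
\end{align*}
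Finally, $\langle A_j^\dagger A_j\rangle=\sum_{\mathbf q}\langle N_{\mathbf q}\rangle(1+\langle N_{\mathbf q+j\mathbf e_z}\rangle)$, where $N_{\mathbf q}$ is the full occupation. One of the two wave vectors in each term has length at least $1/2$, so its occupation is bounded and the sum is at most $CV$. The same holds for $A_jA_j^\dagger$. The reference gas is therefore admissible.

We next need a measure of how well two such gases can be distinguished. Suppose the experimenter is told the values of all the geometric variables in each sample. This can only help, since the sample can be prepared again from them. The problem is then classical.

The affinity of two distributions is $\sum\sqrt{\Pr\,\Pr'}$. For geometric distributions with means $n=\sinh^2a$ and $n'=\sinh^2a'$, it equals $1/\cosh(a-a')$. Since $da/d\ln n=\frac12\tanh a$,
\begin{equation}
\ln\cosh(a-a')\le\tfrac18\ln^2(n/n')\,\min\{1,\max(n,n')\}.
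\label{aff}
\end{equation}
Affinities of independent variables multiply. Let $e^{-H}$ be the affinity for one sample, and suppose that $H\le\gamma V$ for all $t$ and $L$. Conditioning on the first sample and using induction on the number of samples, the full record of any adaptive experiment of cost at most $\mathcal V$ has affinity at least $e^{-\gamma\mathcal V}$. A test that identifies each gas with probability $2/3$ requires an affinity of at most $2\sqrt2/3$. Therefore
\begin{equation}
\mathcal V\ge\gamma^{-1}\ln\frac3{2\sqrt2}.
\label{lecam}
\end{equation}

To bound $H$, define for $0<\mu\le1$
\[
\chi_{\mathbf q}(\mu)=\min\{1,\ \mu^2(1+q^{-2}),\ \mu^2L^2\}.
\]
The ratio $-f'(a)/f(a)$ is the mean of $s$ with weight $e^{-sa}$ on $[1,L^2]$, so it is at most $\min(1+1/a,L^2)$. Consequently
\begin{equation}
\left|\frac{\partial\ln f(q^2+\kappa^2)}{\partial\ln\kappa}\right|\le4\chi_{\mathbf q}(\mu)\quad(\kappa\le\mu),\qquad
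1-\frac{f(q^2+\mu^2)}{f(q^2)}\le\chi_{\mathbf q}(\mu).
\label{fb}
\end{equation}
We also have $\sum_{\mathbf q}e^{-q^2}\chi_{\mathbf q}^2\le CV\mu^3$. The nonzero modes are bounded by the corresponding integral, and the zero mode by $\min(1,\mu^4L^4)\le V\mu^3$. Using $\min(1,n_{\mathbf q})\le Ce^{-q^2}$ in Eq.~(\ref{aff}), we conclude that the variables~(\ref{nq}) contribute
\begin{equation}
H\le C\zeta^2\mu^3V\qquad\text{whenever}\qquad|\ln(n'_{\mathbf q}/n_{\mathbf q})|\le C\zeta\chi_{\mathbf q}(\mu).
\label{H}
\end{equation}

We now change the exponent. Let $\xi_*=\eps^{-1/\omega}$, and let $t_*$ be defined by $t_*^{-2/3}=\xi_*$. The second gas has the length $\xi'=\xi e^\zeta$, where $\zeta=\eps\ln(t_*/|t|)$ for $|t|<t_*$ and $\zeta=0$ otherwise. It satisfies Eq.~(\ref{A}) with $\nu'=\frac23+\eps$ and $\xi'_\pm=t_*^\eps\asymp1$. Indeed, the power law is exact for $|t|<t_*$, and for larger $|t|$ the relative correction is
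\[
(|t|/t_*)^\eps-1\le C\eps\ln(|t|/t_*)\le C\eps\,(|t|/t_*)^{2\omega/3}=C|t|^{2\omega/3}\le C|t|^{\omega\nu'}.
\]

For $L\ge\xi$ we build its state as above with $\xi'$ in place of $\xi$, keeping the same $M$. This only lowers the variance of the condensate, so the checks above still apply. For $L<\xi$, where Eqs.~(\ref{B})--(\ref{D3}) impose nothing, we use the reference state and $H=0$.

Replacing $\xi$ by $\xi'$ dilates $\sigma$ by the factor $e^{-\zeta}$. By the first bound in Eq.~(\ref{fb}), Eq.~(\ref{H}) applies with $\mu=1/\xi$. The condensate adds at most $M\zeta^2/8\le\zeta^2V/\xi^3$. Thus, for $\xi>\xi_*$,
\begin{equation}
\frac HV\le C\frac{\zeta^2}{\xi^3}\le C\eps^2\,\frac{\ln^2(\xi/\xi_*)}{\xi^3}\le C\frac{\eps^2}{\xi_*^3}=C\eps^{2+3/\omega},
\end{equation}
and $H=0$ otherwise. An estimate of $\nu$ with error below $\eps/2$ would identify the gas. Equation~(\ref{lecam}) then gives the lower bound on $\mathcal V_\nu$.

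To change the amplitude ratio, we alter the reference gas only for $-t_*<t<0$, and leave the condensate as it is. Put $c=1-\eps$ and $\mu=\eps^{1/3}/\xi$. On the interval $[0,\mu)$ we replace $\sigma_1$ by $\sigma_c$, and we place the removed mass, which is $O(\eps)$, at $\kappa=\mu$. Call the result $\sigma'$.

The difference $\sigma'-\sigma_c$ has mass $O(\eps)$ and is supported on $\kappa\ge\mu$. It changes $\int e^{-\kappa r}d\sigma_c$ by at most
\[
C\eps e^{-\mu r}\le\frac{C\eps}{(\mu r)^3}=C\frac{\xi^3}{r^3},
\]
which Eq.~(\ref{C}) allows. By Eq.~(\ref{sigc}), the new Josephson length is $(1-\eps)\xi$. The fluctuation bounds are unchanged. Equation~(\ref{A}) holds with $\xi'_-=1-\eps$, because $\eps\le|t|^{\omega\nu}$ wherever the gas was not altered. So this gas is admissible, and it has $R'=1/(1-\eps)$ instead of $R=1$.

We have moved a mass $O(\eps)$ from $[0,\mu)$ to $\mu$. The second bound in Eq.~(\ref{fb}) therefore gives
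\[
0\le n_{\mathbf q}-n'_{\mathbf q}\le C\eps\,\chi_{\mathbf q}(\mu)f(q^2),
\]
while $n'_{\mathbf q}\ge cf(q^2)$. Equation~(\ref{H}) now yields
\begin{equation}
\frac HV\le C\eps^2\mu^3=C\frac{\eps^3}{\xi^3}\le C\eps^{3+3/\omega}.
\end{equation}
With Eq.~(\ref{lecam}), this gives the lower bound on $\mathcal V_R$ and completes the proof of Eq.~(\ref{main}).

\section{Summary and Discussion}
\label{sec6}

We have shown that the visibility after one KD pulse approaches unity only logarithmically, so that the rule~(\ref{old}) gives neither the exponent nor the amplitude ratio in the critical limit. The recoil after two pulses gives $\nu$, $\eta$ and $R$ with controlled errors. For $\nu$ and $R$ the number of atoms it uses is optimal up to a constant factor. Under the same assumptions, even a perfect three-dimensional image of every atomic momentum cannot give a better scaling.

With $\omega=0.785(20)$~\cite{CHPV}, the exponents in Eq.~(\ref{main}) are about $5.8$ and $6.8$. The best guaranteed errors thus fall as the powers $-0.17$ and $-0.15$ of the number of atoms. The amplitude ratio costs one more power of $1/\eps$ than the exponent. This is because the Josephson length has to be read at distances $\xi\eps^{-1/3}$, where there are fewer independent phase fluctuations.

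Our results have a definite scope. The scaling relations of Sec.~\ref{sec2} are assumed. The rule is derived for a uniform gas with known $T_c$, short pulses, and interactions that are negligible during the delay, for example after a Feshbach switch. The constants are not optimized, and we claim no optimality for $\eta$. The lower bound is a worst-case statement over admissible gases, and its examples are not thermal states of the interacting Hamiltonian. An analysis that assumes more, such as further terms of the Wegner expansion, is not bound by it. Extending the rule to trapped gases, and to interactions during the delay, would be the natural next step.

\end{document}
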